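\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\sph}{\mathbb S}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\rel}{\mathbb R}
\newcommand{\com}{\mathbb C}
\newcommand{\ganz}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\\}{\hspace*{\fill}$///$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\huge\bf Optimal rigidity estimates for conformal immersions of the projective plane}
\\ \ \\
Claude. Autonomous unpublished manuscript
\end{center}

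\begin{quote}
{\bf Abstract:}
We show that a conformal immersion of $\rp^2$ into $\rel^n$, $n\ge4$, with Willmore energy $6\pi+\delta<8\pi$ is, after a M\"obius transformation, within $C\sqrt\delta$ of the Veronese surface in $W^{2,2}$, and that the conformal factors differ by at most $C\sqrt\delta+\log\frac{2\pi}{2\pi-\delta}$. The constant $C$ does not depend on $n$. Explicit examples show that the exponent, the logarithmic growth and the threshold $8\pi$ are optimal. This determines, on the whole range where it is finite, the order of the modulus in a rigidity theorem of Lamm and Sch\"atzle.
\end{quote}

\section{Introduction}

Round spheres are the only closed surfaces in $\rel^n$ for which the Willmore energy
\[
\W(f)=\frac14\int_\Sigma|H_f|^2\dd\mu_f=\frac12\int_\Sigma|A^0_f|^2\dd\mu_f+2\pi\chi(\Sigma)
\]
takes its least value $4\pi$. De Lellis and M\"uller \cite{DM1}, \cite{DM2} proved that a suitably normalized surface in $\rel^3$ with energy $4\pi+\delta$, $\delta$ small, has a conformal parametrization within $C\sqrt\delta$ of the standard one in $W^{2,2}$, and that the same bound holds for the conformal factor in $L^\infty$. Their estimates were extended to higher codimension by Lamm and Sch\"atzle \cite{LS1} and to varifolds by Bi and Zhou \cite{BZ1}, who also obtained the corresponding result for the Clifford torus in $\sph^3$ \cite{BZ2}. Rigidity results without a rate for several other model surfaces are due to Lamm and Nguyen \cite{LN}.

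For projective planes in $\rel^n$, $n\ge4$, Li and Yau \cite{LY} showed that $\W\ge6\pi$, with equality exactly for the M\"obius images of the Veronese surface. For recent work on the bound $6\pi$ for other classes of surfaces see \cite{BK}, \cite{CLW}, and for the Willmore stability of minimal surfaces in spheres see \cite{KW}. The result closest to ours is Theorem 2.1 of Lamm and Sch\"atzle \cite{LS2}. It says that if $\W(f)\le6\pi+\delta$ with $\delta$ below some unspecified $\delta_0$, then
\[
\|\sigma\circ f-f_V\|_{W^{2,2}}+\|u-u_V\|_{L^\infty}\le\omega(\delta)
\]
for a M\"obius transformation $\sigma$ and a M\"obius image $f_V$ of the Veronese embedding. Here $u,u_V$ are the conformal factors and $\omega(\delta)\to0$ as $\delta\to0$. The proof is by contradiction in a fixed dimension and rests on the compactness theorem of Kuwert and Li \cite{KL} (see also \cite{Ri}). It gives no rate, and we are not aware of one in the literature.

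The purpose of this paper is to determine $\omega$. We show that the best possible modulus satisfies
\[
c\Big(\sqrt\delta+\log\frac{2\pi}{2\pi-\delta}\Big)\le\omega(\delta)\le C\sqrt\delta+\log\frac{2\pi}{2\pi-\delta}
\qquad\mbox{for all }0<\delta<2\pi,
\]
with constants independent of $n$, and that it is infinite for $\delta\ge2\pi$. The upper bound holds with one fixed $f_V$, and the logarithm is needed only for the conformal factor.

For small $\delta$ the proof is short. We normalize the immersion in $\sph^n$ as Hersch \cite{He} and Li and Yau did, and we keep the remainder in their eigenvalue argument. Spectral gaps are used in a similar way in \cite{DM1}, \cite{LS1} and, for the stability of eigenvalue inequalities, in \cite{KNPS}. The conformal factor is then controlled through a Jacobian structure, an idea which goes back to M\"uller and \v Sver\'ak \cite{MS}.

Most of the work concerns large $\delta$, where a branch point may begin to form. For the normalized immersion we prove the pointwise inequality
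\[
e^u\ge c\,(8\pi-\W),
\]
which is a sharp quantitative version of the fact that a branch point forces $\W\ge8\pi$. The proof integrates an isoperimetric inequality over concentric circles, as in Topping's proof of Wente's inequality \cite{To}. We apply it to the surface and to an inversion of it simultaneously, and we obtain a system of differential inequalities which bounds the conformal length of a doubly covered neck. For the behaviour of conformal factors in necks in general see \cite{BR}.

The paper is organized as follows.

In section 2 we state the rigidity results and reduce them to pointwise bounds for the conformal factor. These bounds are proved in section 3.

In section 4 we construct the examples which show that the results are optimal.

The Appendix contains a Lipschitz estimate for conformal factors and the lemma on differential inequalities.

\section{Optimal rigidity for the Veronese embedding}

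For $(z,x_3)\in\sph^2\subset\com\times\rel$ the Veronese embedding $V:\rp^2\to\sph^4\subset\sph^n$ is
\[
V(\pm(z,x_3))=\Big(\sqrt3\,x_3z,\ \tfrac{\sqrt3}2z^2,\ \tfrac12(3x_3^2-1)\Big).
\]
It induces the round metric $g_0$ of area $6\pi$, with measure $\mu_0$, and all norms on $\rp^2$ refer to this metric. The eigenvalues of $-\Delta_{g_0}$ are $0,2,\frac{20}3,\dots$. The components of $V$ span the eigenspace for the eigenvalue $2$, and $\int V^iV^j\dd\mu_0=\frac{6\pi}5\delta_{ij}$. We let $\Pi:\sph^n\to\rel^n\cup\{\infty\}$ be the stereographic projection from $-e_5$ and fix
\[
f_V:=\Pi\circ V=\frac{(V^1,\dots,V^4)}{1+V^5},\qquad u_V:=-\log(1+V^5).
\]
The letters $c,C$ denote positive absolute constants. In particular they never depend on the dimension of the target.

\begin{definition}
A map $f\in W^{2,2}(\rp^2,\rel^n)$ belongs to $W^{2,2}_{conf}(\rp^2,\rel^n)$ if $f^*g_{euc}=e^{2u}g_0$ with $u=u_f\in L^\infty(\rp^2)$. A map $F\in W^{2,2}_{conf}(\rp^2,\rel^{n+1})$ is called balanced if it takes values in $\sph^n$ and $\int F\dd\mu_0=0$.
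\end{definition}

Every smooth immersion of $\rp^2$ is conformal after a reparametrization. For $f\in W^{2,2}_{conf}$ with induced metric $e^{2v}g_{euc}$ in a conformal chart, the equations
\begin{equation}\label{basic}
\Delta f=e^{2v}H_f,\qquad-\Delta v=e^{2v}\Big(\frac14|H_f|^2-\frac12|A_f^0|^2\Big)
\end{equation}
hold weakly, see section 2 of \cite{KL}. The measure $|A^0_f|^2\dd\mu_f$, and hence $\W(f)$, is invariant under M\"obius transformations, which we always assume to keep the surface away from $\infty$.

Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge4$ and let $f\in W^{2,2}_{conf}(\rp^2,\rel^n)$ satisfy $\W(f)=6\pi+\delta<8\pi$. Then there is a M\"obius transformation $\sigma$ such that $\sigma\circ f$ and its conformal factor $u$ satisfy
\begin{align}
\|\sigma\circ f-f_V\|_{W^{2,2}(\rp^2,\rel^n)}+\|e^u-e^{u_V}\|_{L^\infty(\rp^2)}&\le C\sqrt\delta,\label{main1}\\
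\|u-u_V\|_{L^\infty(\rp^2)}&\le C\sqrt\delta+\log\frac{2\pi}{2\pi-\delta}.\label{main2}
\end{align}
\end{theorem}

We deduce it from a statement about balanced immersions, which also gives information above $8\pi$.

\begin{theorem}\label{balanced}
Let $n\ge4$, let $F:\rp^2\to\sph^n$ be balanced with conformal factor $u$, and put $\delta=\W(F)-6\pi$. Then $\delta\ge0$, and there is $O\in O(n+1)$ such that the following holds.
\begin{enumerate}
\item[(i)] $\|F-OV\|_{W^{1,2}}\le C\sqrt\delta$.
\item[(ii)] If $\W(F)\le10\pi-\tau$ with $\tau>0$, then $\|F-OV\|_{W^{2,2}}+\|e^u-1\|_{L^\infty}\le C(\tau)\sqrt\delta$, where $C(\tau)$ depends only on $\tau$.
\item[(iii)] $e^u\ge c\,(8\pi-\W(F))$ almost everywhere.
\end{enumerate}
\end{theorem}

The essential ingredient is the next proposition, which is proved in section 3.

\begin{proposition}\label{bounds}
Let $F$ be balanced with conformal factor $u$ and let $\tau>0$. If $\W(F)\le10\pi-\tau$, then $u\le C(\tau)$. If $\W(F)=8\pi-\tau$, then $u\ge\log\tau-C$.
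\end{proposition}

\begin{proof}[Proof of Theorem \ref{balanced}]
We write $H_F=H_S-2F$, where $H_S\perp F$ is the mean curvature in $\sph^n$. Since $|\nabla F|^2=2e^{2u}$ and $|F|=1$, we have
\begin{equation}\label{split}
\delta=\frac12\int\big(|\nabla F|^2-2|F|^2\big)\dd\mu_0+\frac14\int|H_S|^2e^{2u}\dd\mu_0 .
\end{equation}
As $F$ is balanced, $F=MV+R$ with a linear map $M:\rel^5\to\rel^{n+1}$ and with $R$ orthogonal to the eigenspaces for $0$ and $2$. The first term in (\ref{split}) is therefore
\begin{equation}\label{gap}
\mu_F(\rp^2)-6\pi=\frac12\int\big(|\nabla R|^2-2|R|^2\big)\dd\mu_0\ge\frac7{20}\int|\nabla R|^2\dd\mu_0 .
\end{equation}
Hence $\delta\ge0$ and
\begin{equation}\label{rest}
\|R\|_{W^{1,2}}+\|e^uH_S\|_{L^2}\le C\sqrt\delta .
\end{equation}
By Bessel's inequality the Hilbert--Schmidt norm of $M$ is at most $\sqrt5$, so that
\begin{equation}\label{quadric}
|V\cdot(M^TM-I)V|=\big||MV|^2-|F|^2\big|\le(1+\sqrt5)|R| .
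\end{equation}

We claim that $B\mapsto V\cdot BV$ is injective on symmetric $5\times5$ matrices. Its image is a rotation invariant subspace of the sum of the spaces of spherical harmonics of degrees $0,2,4$, which are irreducible and pairwise inequivalent. In terms of Legendre polynomials the image contains $(V^5)^2=\frac15+\frac27P_2(x_3)+\frac{18}{35}P_4(x_3)$, so it is the whole sum. Both spaces have dimension $15$, and the claim follows.

Now (\ref{rest}) and (\ref{quadric}) give $|M^TM-I|\le C\sqrt\delta$. We write $M=O(M^TM)^{1/2}$ with an isometric embedding $O:\rel^5\to\rel^{n+1}$, which we extend to an element of $O(n+1)$. Since $|(M^TM)^{1/2}-I|\le|M^TM-I|$, the difference $w:=F-OV$ satisfies (i).

Next let $L:=\|e^u\|_{L^\infty}$, and note that $L\ge1$ by (\ref{gap}). We have
\[
\Delta_{g_0}w=e^{2u}H_S-2(e^{2u}-1)F-2w,\qquad\sqrt2\,|e^u-1|=\big||\nabla F|-|\nabla V|\big|\le|\nabla w| .
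\]
By (\ref{rest}) and (i) we get $\|\Delta_{g_0}w\|_{L^2}\le CL\sqrt\delta$. The elliptic $L^2$-estimate, summed over the components, and Proposition \ref{wente} yield
\begin{equation}\label{apriori}
\|w\|_{W^{2,2}}\le CL\sqrt\delta,\qquad\|e^{2u}-1\|_{L^\infty}\le C\big(L\sqrt\delta+L^2\delta\big).
\end{equation}
Thus (ii) follows from the first part of Proposition \ref{bounds}, and (iii) is its second part.
\end{proof}

\begin{remark}
{\rm For small $\delta$ the second estimate in (\ref{apriori}) gives $L\le2$ by absorption. In this range Proposition \ref{bounds} is not needed.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Hersch's lemma \cite{He}, \cite{LY} states that for every finite measure on $\sph^n$ without atoms there is a M\"obius transformation of $\sph^n$ which moves its centre of mass to the origin. The level sets of $f$ are null sets, since $\nabla f\ne0$ almost everywhere. Hence $F=\Phi\circ\Pi^{-1}\circ f$ is balanced for some M\"obius transformation $\Phi$. We apply Theorem \ref{balanced} with $\tau=2\pi$, and after a rotation we may assume $O=I$.

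If $\delta\le\delta_1$ for a small absolute constant $\delta_1$, then $\|F-V\|_{L^\infty}+\|u_F\|_{L^\infty}\le C\sqrt\delta\le\frac14$. Both $F$ and $V$ then take values in the convex set $\{|y|\le1,\ y_5\ge-\frac34\}$. On this set the derivatives up to order three of $\Pi(y)=(y-y_5e_5)/(1+y_5)$ are bounded independently of $n$. As $|\nabla F|\le C$, the chain rule gives $\|\Pi\circ F-f_V\|_{W^{2,2}}\le C\sqrt\delta$. The conformal factor of $\Pi\circ F$ is $u=u_F-\log(1+F^5)$, and so $\|u-u_V\|_{L^\infty}\le C\sqrt\delta$.

Now let $\delta_1<\delta<2\pi$. Since $|\nabla F|\le C$, the image of $F$ is covered by $Cr^{-2}$ balls of radius $r$, whereas $\sph^4$ contains $cr^{-4}$ points with mutual distances larger than $4r$. Taking $r$ small we find a point of $\sph^n$ at distance at least $c$ from the image, and we rotate this point to $-e_5$. Then $\|\Pi\circ F\|_{W^{2,2}}\le C$ and $|u-u_F|\le C$, while $\log(2\pi-\delta)-C\le u_F\le C$. As $\delta>\delta_1$, this implies (\ref{main1}) and (\ref{main2}).
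\end{proof}

\section{Bounds for the conformal factor}

In this section $f\in W^{2,2}_{conf}(\rp^2,\rel^N)$, $N\ge4$, satisfies $\W(f)\le10\pi$, and $u=u_f$. We fix a point $p\in\rp^2$, which after a rotation is $\pm(0,1)$, and we estimate the means of $u$ over the circles centred at $p$.

\subsection{Estimates on circles}

We use the double covering $(t,\theta)\mapsto\pm(e^{i\theta}/\cosh t,\tanh t)$ of $\rp^2\setminus\{p\}$ by the cylinder $\rel\times\sph^1$. Its deck transformation is $(t,\theta)\mapsto(-t,\theta+\pi)$. The metric induced by $f$ is $e^{2v}({\rm d}t^2+{\rm d}\theta^2)$ with $v=u+\log(\sqrt3/\cosh t)$. With $\partial_1=\partial_t$, $\partial_2=\partial_\theta$ and $A_{ij}=e^{-v}(\partial_i\partial_jf)^\perp$ we put
\[
h=\tfrac12(A_{11}+A_{22})\in\rel^N,\qquad\zeta=A_{12}+\tfrac i2(A_{22}-A_{11})\in\com^N .
\]
Then $|h|^2$ and $|\zeta|^2$ are the densities of $\frac14|H_f|^2\dd\mu_f$ and $\frac12|A_f^0|^2\dd\mu_f$, and $-\Delta v=|h|^2-|\zeta|^2$ by (\ref{basic}). Writing $\av{\cdot}$ for the mean over $\theta\in[0,2\pi]$, we define
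\[
\lambda=\av v,\qquad\nu=\lambda',\qquad X(t)=\int_{-\infty}^t\av{|h|^2},\qquad Y(t)=\int_{-\infty}^t\av{|\zeta|^2},
\]
\[
d={\rm dist}(\nu,\ganz),\qquad\beta(t)=\int_0^{2\pi}|\nabla(v-\lambda)|\dd\theta .
\]
We have $\nu'=Y'-X'$, the function $\lambda$ is even, and $\lambda(t)-t$ is bounded for $t\le0$. Therefore
\begin{equation}\label{GB}
\nu=1+Y-X,\qquad X(0)=Y(0)+1=\frac{\W(f)}{2\pi},\qquad|\nu|\le5 .
\end{equation}

\begin{lemma}\label{beta}
We have $\int_\rel\beta\dd t\le C$.
\end{lemma}
\begin{proof}
Let $k=|h|^2-|\zeta|^2$, so that $\|k\|_{L^1}\le C$ by (\ref{GB}), and let
\[
\Gamma(t,\theta)=\frac1{2\pi}\sum_{j\ge1}\frac{e^{-j|t|}}j\cos j\theta=-\frac1{2\pi}\log\big|1-e^{-|t|+i\theta}\big| .
\]
Both $\Gamma$ and $\nabla\Gamma$ are integrable on the cylinder. For $j\ne0$ the $j$-th Fourier coefficients in $\theta$ of $v-\lambda=u-\av u$ and of $\Gamma*k$ are bounded solutions of $-w''+j^2w=k_j$ on $\rel$, hence they agree. For $j=0$ both vanish. Thus $v-\lambda=\Gamma*k$ and $\int\beta\le\|\nabla\Gamma\|_{L^1}\|k\|_{L^1}$.
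\end{proof}

From now on we discard a null set of values of $t$. On each remaining circle $\nabla f$ agrees with its trace, $\nabla f$ and $v$ are of class $W^{1,2}$ with the expected derivatives, and $\nu=\av{\partial_tv}$, $X'=\av{|h|^2}$, $Y'=\av{|\zeta|^2}$. Note that $|v-\lambda|\le\beta(t)$ on such a circle.

The first inequality of the next lemma is an isoperimetric inequality for the holonomy of the tangent bundle, of the kind studied in \cite{Mo}. The second one improves the coefficient of $X'$ on a doubly covered neck, using that $h$ is real.

\begin{lemma}\label{iso}
For almost every $t$ we have
\begin{equation}\label{iso1}
2d(1-d)\le\big(\sqrt{X'}+\sqrt{Y'}\big)^2 ,
\end{equation}
and in particular $\int_\rel d\dd t\le C$. Moreover there is an absolute constant $C_1$ such that
\begin{equation}\label{iso2}
\tfrac52\,d\le X'+C_1Y'\qquad\mbox{if }\ |\nu|=2-d\ \mbox{ and }\ d,\beta\le\tfrac1{100}.
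\end{equation}
\end{lemma}
\begin{proof}
We fix $t$. The orthonormal frame $E_j=e^{-v}\partial_jf$ satisfies $\partial_\theta E_1=(\partial_tv)E_2+A_{12}$ and $\partial_\theta E_2=-(\partial_tv)E_1+A_{22}$. We put
\[
\vartheta(\theta)=\int_0^\theta\partial_tv,\qquad\eta=e^{i\vartheta}(E_1+iE_2).
\]
On $[0,2\pi]$ we then have
\begin{equation}\label{eta}
\eta'=e^{i\vartheta}(\zeta+ih),\qquad|\eta|^2=2,\qquad\eta'\cdot\bar\eta=0,\qquad|\vartheta-\nu\theta|\le\beta .
\end{equation}
Choose $\alpha\in[0,1)$ with $\nu+\alpha\in\ganz$. As $\vartheta(2\pi)=2\pi\nu$, the function $e^{i\alpha\theta}\eta$ is periodic, and so $\eta=\sum_{j\in\ganz}c_je^{i(j-\alpha)\theta}$. From (\ref{eta}) we get $\sum|c_j|^2=2$ and $\sum j|c_j|^2=2\alpha$. Since $j^2\ge j$, it follows that
\[
\big(\sqrt{X'}+\sqrt{Y'}\big)^2\ge\av{|\eta'|^2}=\sum j^2|c_j|^2-2\alpha^2\ge2\alpha(1-\alpha)=2d(1-d).
\]
This is (\ref{iso1}). As $d\le\frac12$, it gives $d\le2(X'+Y')$ and hence the integral bound.

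In (\ref{iso2}) we may assume $\nu=2-d$, because $\nu$ is odd and $X',Y',\beta$ are even. Then $\alpha=d$. With $b_j=(j-d)c_j$ and $j-d\ge j(1-d)$ for $j\ge1$ we obtain
\[
4d(1-d)^2\le2(1-d)^2\sum_{j\ge1}j|c_j|^2\le\sum_{j\ge1}\frac2j|b_j|^2\le|b_1|^2+\av{|\eta'|^2}.
\]
Since $h$ is real, its Fourier coefficients of orders $\pm1$ have the same length, and so $|\av{e^{i\theta}h}|^2\le X'/2$. By (\ref{eta}),
\[
|b_1|=\big|\av{e^{i\theta}e^{i(\vartheta-\nu\theta)}(\zeta+ih)}\big|\le(2^{-1/2}+\beta)\sqrt{X'}+\sqrt{Y'} .
\]
For $d,\beta\le\frac1{100}$ we have $4(1-d)^2>3.9$ and $1+(2^{-1/2}+\beta)^2<1.52$. Young's inequality now gives $3.9\,d\le1.56\,X'+CY'$, which is (\ref{iso2}).
\end{proof}

\subsection{Doubly covered necks}

Let $\eps>0$ be small. We call $t<0$ \emph{good} if $X'(t)+Y'(t)\le\eps^2$ and $\beta(t)\le\eps$, and we denote the set of good values by $\G$. By (\ref{GB}) and Lemma \ref{beta},
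\begin{equation}\label{bad}
|(-\infty,0)\setminus\G|\le C\eps^{-2}.
\end{equation}
For $t\in\G$ we have $d\le2\eps^2$, and we let $m(t)$ be the integer nearest to $\nu(t)$.

For $x_0\notin f(\rp^2)$ we also consider the inverted immersion $\tilde f=(f-x_0)/|f-x_0|^2$ and mark its data by a tilde. It has the same energy as $f$, so that subsection 3.1 applies to it, and
\begin{equation}\label{inv}
\tilde v=v-2\log|f-x_0|,\qquad\tilde Y=Y,\qquad\tilde X-X=\nu-\tilde\nu .
\end{equation}

\begin{lemma}\label{circle}
If $\eps$ is below an absolute constant and $t\in\G$, then $m(t)\ne0$, and there is $x_0\notin f(\rp^2)$ with $|\tilde\nu(t)+m(t)|\le C\eps$.
\end{lemma}
\begin{proof}
Let $m=m(t)$, so that $|m|\le5$. On the circle in question we have $v=\lambda+O(\eps)$ and, by (\ref{eta}), $\eta=\eta(0)+O(\eps)$ and $\vartheta=m\theta+O(\eps)$. With $E_j^0=E_j(t,0)$ this means
\begin{align*}
\partial_tf&=e^\lambda\big(\cos(m\theta)E_1^0+\sin(m\theta)E_2^0+O(\eps)\big),\\
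\partial_\theta f&=e^\lambda\big(-\sin(m\theta)E_1^0+\cos(m\theta)E_2^0+O(\eps)\big).
\end{align*}
Since $\av{\partial_\theta f}=0$, we have $m\ne0$. Integrating in $\theta$ we find $x_0$ with
\[
f-x_0=m^{-1}e^\lambda\big(\cos(m\theta)E_1^0+\sin(m\theta)E_2^0+O(\eps)\big).
\]
The image of the Lipschitz map $f$ has no interior points, so we may assume $x_0\notin f(\rp^2)$. As $f\in W^{2,2}$, the trace of $\partial_tf$ depends continuously on $t$ in $L^2(\sph^1)$. Hence $\av{\log|f-x_0|}$ is of class $C^1$ and can be differentiated under the integral sign. By (\ref{inv}),
\[
\tilde\nu(t)=\nu(t)-2\Big\langle\frac{(f-x_0)\cdot\partial_tf}{|f-x_0|^2}\Big\rangle=m-2m+O(\eps).
\]
\end{proof}

\begin{proposition}\label{neck}
Let $\eps$ be below an absolute constant and let $\W(f)=8\pi-\tau$ with $\tau>0$. Then $m\le2$ on $\G$. If $t_1<t_2$ are good and $m(t_1)=m(t_2)=2$, then
\[
t_2-t_1\le\log\frac1\tau+C .
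\]
\end{proposition}
\begin{proof}
Put $\kappa=\tau/4\pi$. For $t\in\G$ and the inversion given by Lemma \ref{circle}, we get from (\ref{GB}) and (\ref{inv})
\[
X(t)+2m(t)-C\eps\le\tilde X(t)\le\tilde X(0)=4-2\kappa .
\]
Hence $m(t)\le2$. If $m(t)=2$, then $X(t)$, $4-\tilde X(t)$ and $\kappa$ are at most $C\eps$, and $|Y(t)-1|\le C\eps$ by (\ref{GB}).

We now keep the inversion which belongs to $t_1$ and define on $[t_1,t_2]$
\[
x=X+\kappa,\qquad y=Y-1+\kappa,\qquad z=\tilde X-4+\kappa .
\]
These functions are nondecreasing, and $x\ge\kappa$, $z\le-\kappa$. By the bounds just obtained at $t_1$ and $t_2$, all three are $O(\eps)$ on the whole interval. Moreover (\ref{GB}) gives
\[
\nu=2-(x-y),\qquad\tilde\nu=-2+(y-z).
\]
For small $\eps$ we thus have $d=|x-y|\le\frac1{100}$ and $\tilde d=|y-z|\le\frac1{100}$. Let $\varrho=1-d-\tilde d$ where $\beta,\tilde\beta\le\frac1{100}$, and let $\varrho=0$ elsewhere. Lemma \ref{iso} for $f$ and $\tilde f$ gives the hypotheses of Lemma \ref{ode}. Indeed (\ref{ode1}) follows from (\ref{iso1}), and each inequality in (\ref{ode2}) follows from (\ref{iso2}) when its left hand side is positive and is trivial otherwise. Using also Lemma \ref{beta} we conclude that
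\[
t_2-t_1\le\int_{t_1}^{t_2}\varrho\dd t+\int_{t_1}^{t_2}\big(d+\tilde d+100\beta+100\tilde\beta\big)\dd t\le\log\frac1\kappa+C .
\]
\end{proof}

\subsection{Balanced immersions}

We fix an absolute $\eps$ for which the results of subsection 3.2 hold. For $t<0$ we have $\av u(t)=\lambda(t)-t+O(1)$ and $\lambda(t)-t=\lambda(0)+\int_t^0(1-\nu)$. Together with (\ref{bad}), $|\nu|\le5$ and $\int d\le C$ this gives
\begin{equation}\label{rep}
\Big|\av u(t)-\lambda(0)-\int_{\G\cap(t,0)}(1-m)\Big|\le C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{bounds}]
We apply the above to $f=F$. By Lebesgue's differentiation theorem it suffices to bound $\av u(t)$ uniformly in $t<0$ and in the centre $p$.

\underline{Upper bound.} Let $\W(F)\le10\pi-\tau$. By Jensen's inequality $2\pi\int_{-1}^0e^{2\lambda}\dd t\le\mu_F(\rp^2)\le10\pi$. Since $|\lambda'|\le5$, we get $\lambda(0)\le C$.

Let $M_T\subset\rp^2$ be the M\"obius band $\{|t|<T\}$, and let $\ell_T$ be its first positive Neumann eigenvalue for $g_0$, which does not depend on $p$. We recall why $\liminf_{T\to\infty}\ell_T\ge2$. Take a sequence along which $\ell_T$ has a finite limit, and extend the normalized eigenfunctions harmonically to the missing disc. By conformal invariance the Dirichlet energy of the extension is at most $C$ times the energy on $\{-T<t<1-T\}$. So a subsequence converges weakly in $W^{1,2}(\rp^2)$. The limit has mean zero, $L^2$-norm one and Dirichlet energy at most $\lim\ell_T$, which is therefore at least $2$.

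As $F$ is balanced, $|\int_{M_T}F\dd\mu_0|\le\mu_0(\rp^2\setminus M_T)$. Hence for some $T=T(\tau)$
\[
\mu_F(M_T)=\frac12\int_{M_T}|\nabla F|^2\dd\mu_0\ge\frac{\ell_T}2\Big(\mu_0(M_T)-\frac{\mu_0(\rp^2\setminus M_T)^2}{\mu_0(M_T)}\Big)\ge6\pi-\frac\tau2 .
\]
Since $\frac14|H_F|^2\ge1$, it follows that $2\pi X(-T)\le4\pi-\tau/2$. By (\ref{GB}) we get $\nu\ge-1+\tau/4\pi$ on $(-\infty,-T]$. If $t\le-T$ is good and $m(t)<1$, then $m(t)\le-1$ by Lemma \ref{circle}, and so $d(t)\ge\tau/4\pi$. These values of $t$ form a set of measure at most $C/\tau$. Now (\ref{rep}) gives $\av u\le C(1+T+1/\tau)$.

\underline{Lower bound.} Let $\W(F)=8\pi-\tau$. By the first part $u\le C$, and $\int e^{2u}\dd\mu_0\ge6\pi$ by (\ref{gap}). In particular $\tau\le2\pi$, and $\mu_0(\{u\ge-1\})\ge c$. Hence there is an absolute $T_0$ with
\begin{equation}\label{large}
\mu_0\big(\{u\ge-1\}\cap M_{T_0}\big)\ge c .
\end{equation}
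By Lemma \ref{beta} and Fubini's theorem there is $t\in(-T_0,0)$ with $\beta(t)\le C$ whose circle meets this set in positive measure. Then $\lambda(t)\ge-C$, and so $\lambda(0)\ge-C$. By (\ref{rep}) and Proposition \ref{neck},
\[
\av u\ge-C-|\{t\in\G:m(t)=2\}|\ge\log\tau-C .
\]
\end{proof}

\section{Sharpness and non-rigidity results}

In \cite{LS2} the comparison surface may be any M\"obius image of $f_V$. We allow the same freedom in our lower bounds and consider
\[
D(f):=\inf_{\sigma,\sigma'}\|u_{\sigma\circ f}-u_{\sigma'\circ f_V}\|_{L^\infty(\rp^2)},
\]
where $\sigma,\sigma'$ are M\"obius transformations of $\rel^n$ for any $n\ge4$.

\subsection{A family of equivariant immersions}

The construction is an equivariant case of the Weierstrass representation in $\rel^4$, see \cite{Ko}. We consider the parameters
\[
\mbox{(I)}\quad T=1,\ 0\le\gamma\le1,\qquad\qquad\mbox{(II)}\quad T>0,\ \gamma=-1 .
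\]
Let $s:\rel\to\rel$ be the odd Lipschitz function with $s'=\gamma$ on $(0,T)$ and $s'=1$ on $(T,\infty)$, and let $U=(1+s')/(2\cosh s)$. Then $U$ is even, $0\le U\le1$ and $\int_0^\infty U\le1+\pi$. We solve
\[
\phi'=\begin{pmatrix}3/2&-U\\U&-3/2\end{pmatrix}\phi,\qquad
\psi'=\begin{pmatrix}-1/2&U\\-U&1/2\end{pmatrix}\psi,\qquad\phi(0)=\psi(0)=\begin{pmatrix}1\\1\end{pmatrix},
\]
and put $a=\phi_1\psi_1-\phi_2\psi_2$ and $b=\frac12(\phi_1\psi_2+\phi_2\psi_1)$. Differentiation gives $a'=\phi_1\psi_1+\phi_2\psi_2$, $b'=\phi_1\psi_2-\phi_2\psi_1$ and
\begin{equation}\label{ab}
a''=a+2Ub',\qquad b''=4b-2Ua',\qquad a'^2+b'^2=a^2+4b^2=|\phi|^2|\psi|^2=:e^{2v}.
\end{equation}
Since $(a,a',b,b')(0)=(0,2,1,0)$, the function $a$ is odd and $b$ is even. Therefore
\[
f(t,\theta)=\big(a(t)e^{i\theta},b(t)e^{2i\theta}\big)\in\com^2
\]
is a conformal immersion of $\rp^2\setminus\{p\}$, and $|h|=U$ in the notation of section 3. We let $\hat f=f/|f|^2$. For $\gamma=1$ the solution is $(a_0,b_0)=(2\sinh t,1)$, and $\hat f=f_V/\sqrt3$. In case (II) the part $\{|t|<T\}$ of $f$ is a piece of the minimal M\"obius band of de Oliveira \cite{Ol}, whose end has multiplicity two.

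We determine $v$ for $t\ge0$. The quotient $r=\phi_2/\phi_1$ solves $r'=-3r+U(1+r^2)$ with $r(0)=1$, and so it stays in $[0,1]$. From $(\log\phi_1)'=\frac32-Ur$ we get $\log|\phi|=\frac32t+O(1)$. The quotient $q=\psi_1/\psi_2$ solves $q'=-q+U(1+q^2)$ with $q(0)=1$, hence $q=e^s$ and $(\log|\psi|)'=-\frac12\tanh s$. With absolute error bounds this gives
\begin{equation}\label{vasym}
v=t+O(1)\ \mbox{ in case (I)},\qquad v=t+\min(t,2T)+O(1)\ \mbox{ in case (II)}.
\end{equation}
As $\frac14e^{2v}\le|f|^2\le e^{2v}$, the conformal factor of $\hat f$ on the cylinder is $\hat v=v-\log|f|^2=-v+O(1)$. Thus $u_{\hat f}=t-v+O(1)$ is bounded, and $\hat f$ extends to a Lipschitz map with $\hat f(p)=0$.

By (\ref{basic}) and the invariance of $|\zeta|$ we have $|\hat h|^2=U^2+(\log|f|^2)''$. Since $|\hat h|^2\ge0$ and $U\in L^2$, the odd function $(\log|f|^2)'$ has a limit in $(-\infty,\infty]$ as $t\to\infty$. By (\ref{vasym}) this limit is $2$. Using $U^2=(s'+\frac14(1-s')^2)/\cosh^2s$ we find
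\begin{equation}\label{energy}
\W(\hat f)=4\pi+2\pi\int_0^\infty U^2\dd t=6\pi+\frac\pi2(1-\gamma)^2\int_0^T\frac{{\rm d}t}{\cosh^2\gamma t}.
\end{equation}
In particular $\Delta_{g_0}\hat f\in L^2$, the point $p$ being removable for a Lipschitz map. Hence $\hat f\in W^{2,2}_{conf}(\rp^2,\rel^4)$.

The reciprocal of the stretch factor of a M\"obius transformation is a positive multiple of $1$ or of $|x-x_0|^2$. Since $\av f=0$, the conformal factor $v_\sigma$ on the cylinder of any M\"obius image of $\hat f$ satisfies
\[
\av{e^{-v_\sigma}}=\Psi_\xi(a,b):=\frac{\xi_0(a^2+b^2)+\xi_1}{\sqrt{a^2+4b^2}}\qquad\mbox{for some }\xi\in Q:=[0,\infty)^2\setminus\{0\}.
\]
This applies to $f_V$ as well, and therefore
\[
D(\hat f)\ge D_0:=\inf_{\xi,\xi'\in Q}\ \sup_{t\ge0}\big|\log\Psi_\xi(a,b)-\log\Psi_{\xi'}(a_0,b_0)\big| .
\]

\subsection{Energies close to $6\pi$}

We take case (I) with $\gamma=1-\eps$, where now $\eps\to0$. By (\ref{energy}) we have $\W(\hat f)\le6\pi+2\eps^2$, and we claim that
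\begin{equation}\label{low1}
D_0\ge c\,\eps\qquad\mbox{for small }\eps .
\end{equation}
On $[0,2]$ we have $(a,b)=(a_0,b_0)+\eps(\dot a,\dot b)+O(\eps^2)$, where the dot denotes the derivative in $\eps$ at $0$. The functions $\dot a,\dot b$ are $C^1$ and piecewise smooth. At $t=1$ the function $\dot U$ jumps by $1/(2\cosh1)$. Linearizing (\ref{ab}) we see that $\dot a''$ is continuous there, while $\dot b''$ jumps by $-2$.

If (\ref{low1}) fails, then along a sequence $\eps\to0$ there are $\xi,\xi'\in Q$ with $|\xi'|=1$ and $\Psi_\xi(a,b)=\Psi_{\xi'}(a_0,b_0)+o(\eps)$ uniformly on $[0,2]$. For a subsequence $\xi\to\bar\xi\in Q$, and
\[
\eps^{-1}\Psi_{\xi'-\xi}(a_0,b_0)\to\partial_a\Psi_{\bar\xi}(a_0,b_0)\,\dot a+\partial_b\Psi_{\bar\xi}(a_0,b_0)\,\dot b
\]
uniformly. The left hand sides lie in a fixed two-dimensional space of smooth functions, so the limit is smooth. On the other hand
\[
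\partial_b\Psi_{\bar\xi}=-\frac{2b\big(\bar\xi_0(a^2-2b^2)+2\bar\xi_1\big)}{(a^2+4b^2)^{3/2}}
\]
is negative at $(2\sinh1,1)$, so the second derivative of the limit jumps at $t=1$. This contradiction proves (\ref{low1}).

\subsection{Energies close to $8\pi$}

In case (II) formula (\ref{energy}) reads $\W(\hat f)=6\pi+2\pi\tanh T$, so that
\begin{equation}\label{deficit}
2\pi e^{-2T}\le8\pi-\W(\hat f)\le4\pi e^{-2T}.
\end{equation}
We have $\log\Psi_\xi(a,b)=\max(\log\xi_0+v,\log\xi_1-v)+O(1)$, and $v=2t+O(1)$ on $[0,2T]$. Hence this function changes by at least $2T-C$ across one of the intervals $[0,T]$ and $[T,2T]$. Across the same interval $\log\Psi_{\xi'}(a_0,b_0)$ changes by at most $T+C$. It follows that
\begin{equation}\label{low2}
D_0\ge\frac T2-C\ge\frac14\log\frac{2\pi}{8\pi-\W(\hat f)}-C .
\end{equation}

Next let $F$ be a balanced M\"obius image of $\hat f$ in $\sph^4$. By (\ref{large}) there is $p_1\in M_{T_0}$ with $u_F(p_1)\ge-1$. By (\ref{vasym}) we have $|\hat f(p_1)|\ge c$ and $u_{\hat f}(p_1)\le C$, and also $u_{\hat f}(p_2)\le C-2T$ for all $p_2\ne p$ close to $p$. The quantity $|f(p_1)-f(p_2)|^2e^{-u_f(p_1)-u_f(p_2)}$ is M\"obius invariant. For $p_2$ close to $p$ it is at least $ce^{2T}$ for $\hat f$ and at most $4e^{1-u_F(p_2)}$ for $F$. With (\ref{deficit}) we obtain
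\begin{equation}\label{low3}
\operatorname{ess\,inf}e^{u_F}\le C\,(8\pi-\W(F)).
\end{equation}

\subsection{Energies close to $10\pi$}

Here we attach a sphere by a catenoidal neck, as in the remark after Theorem 1.2 of \cite{LS1}. Let $E>10\pi$. Cutting off a local graph representation of $f_V$ over a tangent plane at scale $r$ changes the energy by $O(r^2)$. So there is a smooth conformal immersion $f$ with $\W(f)<E-4\pi$ which maps a neighbourhood of a point $p$ diffeomorphically onto a flat round disc $B$ centred at $f(p)$.

In a three-dimensional space containing $B$ we join $B$ to a unit sphere by a coaxial catenoid of neck size $k^{-2}$, interpolating at distances between $1/2k$ and $1/k$ from the axis. The interpolation costs energy $O(k^{-2}\log^2k)$. The resulting disc of revolution has an equivariant conformal parametrization over $B$ which is the identity outside radius $1/k$. We obtain conformal immersions $f_k$ with $\W(f_k)\to\W(f)+4\pi<E$. They agree with $f$ outside neighbourhoods shrinking to $p$, and their oscillation on these neighbourhoods is at least $1$.

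The M\"obius transformations which balance $\Pi^{-1}\circ f_k$ stay in a compact set. Otherwise a subsequence of them would converge to a constant away from one point, and the balanced maps would converge almost everywhere to a constant unit vector, which is impossible. Hence the balanced maps are not equicontinuous, and so they are unbounded both in $W^{2,2}$ and in $W^{1,\infty}$.

\medskip
We collect the results of this section. In the first statement below we use (\ref{low1}) for small $\delta$, (\ref{low2}) for $\delta$ close to $2\pi$, and one fixed example from subsection 4.2 in between. The second statement is (\ref{low3}).

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] For every $0<\delta<2\pi$ there is $f\in W^{2,2}_{conf}(\rp^2,\rel^4)$ with $\W(f)\le6\pi+\delta$ and
\[
D(f)\ge c\Big(\sqrt\delta+\log\frac{2\pi}{2\pi-\delta}\Big).
\]
In particular $D$ is unbounded on $\{\W<8\pi\}$.
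\item[(ii)] For every value in $(6\pi,8\pi)$ there is a balanced $F:\rp^2\to\sph^4$ with this energy and with $\operatorname{ess\,inf}e^{u_F}\le C(8\pi-\W(F))$.
\item[(iii)] In Theorem \ref{balanced} (ii) the number $10\pi$ cannot be replaced by a larger one.
\end{enumerate}
\end{theorem}

By Proposition \ref{wente}, statement (i) also shows that the rate $\sqrt\delta$ is optimal for each of the two terms in (\ref{main1}) separately.

\bigskip
\noindent{\LARGE\bf Appendix}

\appendix
\section{Lipschitz dependence of the conformal factor}

The following estimate is a quantitative version of Theorem A.1 in \cite{LS2}. It requires no a priori bound for the conformal factors. For a related local estimate under such a bound see section 2 of \cite{BZ2}.

\begin{proposition}\label{wente}
For $f,\bar f\in W^{2,2}_{conf}(\rp^2,\rel^N)$ with conformal factors $u,\bar u$ we have
\[
\|e^{2u}-e^{2\bar u}\|_{L^\infty}\le C\|f-\bar f\|_{W^{2,2}}\big(\|f\|_{W^{2,2}}+\|\bar f\|_{W^{2,2}}\big).
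\]
\end{proposition}
\begin{proof}
We write $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. Wente's inequality \cite{We}, \cite{To} states that for $a,b\in W^{1,2}(B_1)$ the equation $-\Delta\varphi=\{a,b\}$ has a solution $\varphi\in W^{1,2}_0(B_1)$, and that $\|\varphi\|_{L^\infty}\le C\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}$.

We fix finitely many conformal charts defined on $B_2$ such that the images of $B_{1/2}$ cover $\rp^2$. The identity
\[
2\partial_1\partial_2(\partial_1f\cdot\partial_2f)-\partial_2^2|\partial_1f|^2-\partial_1^2|\partial_2f|^2=2\sum_j\{\partial_1f^j,\partial_2f^j\}
\]
holds for smooth maps, and by approximation it holds weakly for $f\in W^{2,2}$. If the induced metric is $e^{2v}g_{euc}$, the left hand side is $-\Delta e^{2v}$. With $w=f-\bar f$ we get
\[
-\Delta(e^{2v}-e^{2\bar v})=2\sum_j\big(\{\partial_1w^j,\partial_2f^j\}+\{\partial_1\bar f^j,\partial_2w^j\}\big).
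\]
Let $S=\|w\|_{W^{2,2}}(\|f\|_{W^{2,2}}+\|\bar f\|_{W^{2,2}})$. By Wente's inequality and the Cauchy--Schwarz inequality in $j$, on $B_1$ the function $e^{2v}-e^{2\bar v}$ is the sum of a function bounded by $CS$ and a harmonic function. Since $e^{2v}-e^{2\bar v}=\partial_1w\cdot\partial_1(f+\bar f)$, the harmonic function has $L^1$-norm at most $CS$. Hence it is bounded by $CS$ on $B_{1/2}$.
\end{proof}

\section{A system of differential inequalities}

\begin{lemma}\label{ode}
Let $x,y,z:[t_1,t_2]\to[-1,1]$ be absolutely continuous and nondecreasing, with $x\ge\kappa$ and $z\le-\kappa$ for some $\kappa>0$. Let $C_1>0$, let $\varrho:[t_1,t_2]\to[0,1]$ be measurable, and assume that almost everywhere
\begin{align}
2\varrho|x-y|&\le\big(\sqrt{x'}+\sqrt{y'}\big)^2,&2\varrho|y-z|&\le\big(\sqrt{z'}+\sqrt{y'}\big)^2,\label{ode1}\\
\tfrac52\varrho(x-y)&\le x'+C_1y',&\tfrac52\varrho(y-z)&\le z'+C_1y'.\label{ode2}
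\end{align}
Then $\int_{t_1}^{t_2}\varrho\dd t\le\log(1/\kappa)+C$, where $C$ depends only on $C_1$.
\end{lemma}
\begin{proof}
The function $M=\max(x,y)$ is nondecreasing and $M_-=\max(-z,-y)$ is nonincreasing. The substitution $(x,y,z,\varrho)(t)\mapsto(-z,-y,-x,\varrho)(-t)$ preserves the hypotheses and exchanges $M$ and $M_-$. We split the interval into at most two parts according to the sign of $M-M_-$. It then suffices to prove
\begin{equation}\label{half}
\int_{t_1}^{t_2}\varrho\dd t\le\frac12\log\frac1\kappa+C\qquad\mbox{if }\ \mu:=M(t_1)\ge M_-(t_1).
\end{equation}
In this situation $\kappa\le\mu\le1$, $y,z\ge-\mu$ and $\int z'\le\mu$. We put $s(t)=\int_{t_1}^t\varrho$.

First we show that $M$ grows at least linearly in $s$. Since $z<0$, we have $\mu\le M\le|x-y|+|y-z|$, and (\ref{ode1}) gives $\mu\varrho\le x'+2y'+z'$. Integration yields $\mu s\le3M+3\mu$. Now let
\[
\Lambda=5(C_1+1),\qquad G=\max(\Lambda y,\ x+C_1y).
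\]
Then $G$ is absolutely continuous and nondecreasing, and
\[
\Lambda\ge G\ge M-C_1\mu\ge(s/3-1-C_1)\mu .
\]
Define $s_0$ by $s_0/3-1-C_1=(1+\sqrt\Lambda)^2$. If $s(t_2)\le s_0$, then (\ref{half}) holds. Otherwise we choose $t_0$ with $s(t_0)=s_0$, so that $\sqrt{G}\ge(1+\sqrt\Lambda)\sqrt\mu>0$ on $[t_0,t_2]$.

Next we show that $G$ grows exponentially on $[t_0,t_2]$. Almost everywhere on the set where $G=x+C_1y$ we have $y\le G/\Lambda$, and by (\ref{ode2})
\[
G'\ge\tfrac52\varrho\big(G-(C_1+1)y\big)\ge2\varrho G .
\]
Almost everywhere on the set where $G=\Lambda y$ we have $y>0>z$, and (\ref{ode1}) gives $\sqrt{y'}\ge\sqrt{2\varrho y}-\sqrt{z'}$. This implies $y'\ge2\varrho y-2\sqrt{2\varrho yz'}$, also when the right hand side of the previous inequality is negative. In both cases
\[
(\sqrt G)'\ge\varrho\sqrt G-\sqrt{2\Lambda\varrho z'} .
\]
We multiply by $e^{s_0-s}$ and integrate. By the Cauchy--Schwarz inequality,
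\[
e^{s_0-s(t_2)}\sqrt{G(t_2)}\ge\sqrt{G(t_0)}-\Big(\int_{t_0}^{t_2}2\Lambda\varrho\,e^{2(s_0-s)}\Big)^{1/2}\Big(\int_{t_0}^{t_2}z'\Big)^{1/2}\ge\sqrt{G(t_0)}-\sqrt{\Lambda\mu}\ge\sqrt\mu .
\]
Hence $s(t_2)\le s_0+\frac12\log(\Lambda/\kappa)$, which is (\ref{half}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} Y. Bernard, T. Rivi\`ere, Energy quantization for Willmore surfaces and applications, Ann. of Math. 180 (2014), 87--136.

\bibitem{BK} J. Bernstein, D. Ketover, Willmore energy and minimal fillings, arXiv:2610.26331.

\bibitem{BZ1} Y. Bi, J. Zhou, Optimal rigidity estimates for varifolds almost minimizing the Willmore energy, arXiv:2404.04160.

\bibitem{BZ2} Y. Bi, J. Zhou, Quantitative stability of the Clifford torus as a Willmore minimizer, arXiv:2511.19681.

\bibitem{CLW} A. Carlotto, Y. Li, Z. Wang, Morse index characterization of the Veronese projective plane, arXiv:2610.35820.

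\bibitem{DM1} C. De Lellis, S. M\"uller, Optimal rigidity estimates for nearly umbilical surfaces, J. Differential Geom. 69 (2005), 75--110.

\bibitem{DM2} C. De Lellis, S. M\"uller, A $C^0$ estimate for nearly umbilical surfaces, Calc. Var. Partial Differential Equations 26 (2006), 283--296.

\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{KNPS} M. Karpukhin, M. Nahon, I. Polterovich, D. Stern, Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces, arXiv:2106.15043.

\bibitem{Ko} B. G. Konopelchenko, Weierstrass representations for surfaces in 4D spaces and their integrable deformations via DS hierarchy, Ann. Global Anal. Geom. 18 (2000), 61--74.

\bibitem{KW} R. Kusner, P. Wang, Willmore stability of minimal surfaces in the $n$-sphere, arXiv:2611.26238.

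\bibitem{KL} E. Kuwert, Y. Li, $W^{2,2}$-conformal immersions of a closed Riemann surface into $\rel^n$, Comm. Anal. Geom. 20 (2012), 313--340.

\bibitem{LN} T. Lamm, H. T. Nguyen, Quantitative rigidity results for conformal immersions, arXiv:1405.7335.

\bibitem{LS1} T. Lamm, R. M. Sch\"atzle, Optimal rigidity estimates for nearly umbilical surfaces in arbitrary codimension, arXiv:1310.4971.

\bibitem{LS2} T. Lamm, R. M. Sch\"atzle, Rigidity and non-rigidity results for conformal immersions, arXiv:1408.2089.

\bibitem{LY} P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982), 269--291.

\bibitem{Mo} R. Montgomery, Isoholonomic problems and some applications, Comm. Math. Phys. 128 (1990), 565--592.

\bibitem{MS} S. M\"uller, V. \v Sver\'ak, On surfaces of finite total curvature, J. Differential Geom. 42 (1995), 229--258.

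\bibitem{Ol} M. E. G. G. de Oliveira, Some new examples of nonorientable minimal surfaces, Proc. Amer. Math. Soc. 98 (1986), 629--636.

\bibitem{Ri} T. Rivi\`ere, Variational principles for immersed surfaces with $L^2$-bounded second fundamental form, arXiv:1007.2997.

\bibitem{To} P. Topping, The optimal constant in Wente's $L^\infty$ estimate, Comment. Math. Helv. 72 (1997), 316--328.

\bibitem{We} H. C. Wente, An existence theorem for surfaces of constant mean curvature, J. Math. Anal. Appl. 26 (1969), 318--344.

\end{thebibliography}

\end{document}
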